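# A panel model with many interactive effects: optimal inference on the slope and the noise level

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a linear panel regression with $N$ units, $T\le N$ periods and interactive effects of arbitrary strength, whose number may be a fixed fraction of $T$. We propose a profile procedure that compares a family of residual sums of squares with their expectations. With $r$ factors, we show that the minimax errors for the slope and the noise variance have exact orders $r/\{\sqrt{NT}\log(1+r)\}$ and $r/\{\sqrt{NT}\log^2(1+r)\}$. Both are attained without knowing $r$. We also find, up to constants, the shortest length of a confidence interval that is valid for up to $r$ factors when only $r_0$ are present. For the slope, this length grows with $r$ like $r^{1/2}$ if the noise variance is known. It grows like $r^{3/4}$ if the variance is unknown and $N\asymp T$.

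## 1. Introduction

The annual divorce rates of the US states are a familiar test case for panel methods (Kim and Oka [13]; Moon and Weidner [18]). Let $y_{it}$ be the rate in state $i$ and year $t$, and let $x_{it}$ be a vector of $d$ covariates. The traditional model is

$$y_{it}=x_{it}^{\mathrm T}\boldsymbol\beta+\lambda_i+f_t+\varepsilon_{it}. \tag{1.1}$$

Model (1.1) forces all states to respond alike to common shocks. Replacing $\lambda_i+f_t$ by an inner product of loadings and factors (Bai [3]) gives

$$Y=\sum_{k=1}^d\beta_kX_k+\Gamma+\mathcal E,\qquad \operatorname{rank}(\Gamma)\le r. \tag{1.2}$$

All matrices here are $N\times T$, and by transposition we may take $T\le N$. The entries of $\mathcal E$ are independent with mean $0$ and variance $\sigma^2$. The parameters of interest are $\beta=\beta_1$ and $\sigma^2$. When $d=0$, estimating $\sigma^2$ is the noise level problem of principal component analysis.

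Weak factors cannot be counted from the data, so a cautious analyst will choose $r$ large. The true number may also grow with the sample, as when $\Gamma$ approximates nonlinear heterogeneity (Freeman and Weidner [10]). This raises two questions. How accurately can $\beta$ and $\sigma^2$ be estimated when there are many factors? And how much does a confidence interval lose by guarding against $r$ factors when there are only $r_0$?

Least squares with too many factors is known to be asymptotically unaffected when the factors are strong and the errors are i.i.d. normal [18]. For a bounded number of factors, Zhu [24] showed that factor strength does not affect the minimax rate for $\beta$, but that uncertainty about their number costs efficiency. The closest result to ours is due to Armstrong, Weidner and Zeleneev [2]. Their interval is valid for all factor strengths and has a bias allowance of order $r/T$, whatever $r_0$ is. Estimators of $\sigma^2$ have mainly been analysed for fixed rank (Kritchman and Nadler [16]; Gavish and Donoho [11]; Passemier, Li and Yao [19]). Thépaut and Verzelen [22] obtained minimax rates for Schatten norms of $\Gamma$ when $\sigma^2$ is known. To our knowledge, both questions have remained open for growing $r$.

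We answer both, up to constants, for every ratio $N/T$ and all $1\le r_0\le r\le c_0T$. For example, let $N=T$, let $r_0$ be bounded and let $r\asymp T$. A bias allowance of order $r/T$ then does not shrink, whereas the optimal interval for $\beta$ has length of order $T^{-1/4}$. If the true rank is also of order $T$, then $\beta$ and $\sigma^2$ remain uniformly estimable, at the exact rates $1/\log T$ and $1/\log^2T$. Our upper bounds do not need normality. Unlike those of [2], they do need independent errors with a common variance.

The procedure has parallels with two ideas that Sun, Yan, Zhang and Lu [21] used in a semiparametric spatial autoregression. They hold the finite-dimensional parameter fixed and profile out the nuisance. They also measure the size of a nuisance fit by its effect on the expected residual sum of squares, which motivates the count in Section 3. In (1.2) this effect depends on the unknown factor strengths. We compute it as a function of the strengths, at many bandwidths at once, and profile over the strengths.

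We borrow several ideas. Recovering a spectrum from its Stieltjes transform follows El Karoui [9] and Arizmendi, Tarrago and Vargas [1]. Our test functions have counterparts in the estimation of a null distribution from a contaminated Gaussian sequence (Jin and Cai [12]; Carpentier et al. [5]; Comminges et al. [6]; Kotekal and Gao [15]). In that setting, Wang, Chai and Gao [23] found a similar cost of adaptation for confidence intervals. The lower bounds use moment matching (Lepski, Nemirovski and Spokoiny [17]; Cai and Low [4]), which [22] applied to singular values.

Section 2 constructs the confidence sets, and Section 3 chooses the number of factors for point estimation. Section 4 states the results. The conditions and all proofs are in the Appendix. Our aim is to determine rates, so we do not optimize constants or report numerical work.

We write $s_1(A)\ge s_2(A)\ge\cdots$ for singular values, $\|A\|=s_1(A)$, and $\|A\|_F$ and $\langle A,B\rangle$ for the Frobenius norm and inner product. The letter $F$ denotes a matrix of independent standard normal entries. The constants $c,C>0$ may change between lines and never depend on $N,T,r,r_0$ or the parameters.

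## 2. Estimation procedure

We first separate the two parameters. Let $V$ be the $T\times q$ matrix and $\kappa$ the constant in condition (2) of the Appendix. If only $\sigma^2$ is of interest, any $V$ with $q=\lfloor T/(d+1)\rfloor$ orthonormal columns will do.

Let $U_1$ have $N-dq\ge q$ orthonormal columns, all orthogonal to the columns of $X_1V,\dots,X_dV$. Let $U_1'$ consist of its first $q$ columns. Let $\tilde U\Sigma\tilde V^{\mathrm T}$ be the thin singular value decomposition of the residual of $X_1V$ after projection on the columns of $X_2V,\dots,X_dV$. Put

$$U_0=\{\tilde UR+U_1'(I_q-R^2)^{1/2}\}\tilde V^{\mathrm T},\qquad R=\kappa\sqrt N\,\Sigma^{-1}.$$

Then $U_0$ has orthonormal columns, $U_0^{\mathrm T}X_1V=\kappa\sqrt N I_q$, and $U_0^{\mathrm T}X_kV=0$ for $k\ge2$. With $\theta(b)=\kappa b\sqrt{N/q}$, define

$$
\begin{aligned}
Z_1&=U_1^{\mathrm T}YV=U_1^{\mathrm T}\Gamma V+U_1^{\mathrm T}\mathcal EV,\\
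Z_0(\theta)&=U_0^{\mathrm T}YV-\theta\sqrt q I_q=\{\theta(\beta)-\theta\}\sqrt qI_q+U_0^{\mathrm T}\Gamma V+U_0^{\mathrm T}\mathcal EV.
\end{aligned}\tag{2.1}
$$

For any $p\times q$ matrix $Z$ with $p\ge q$, let

$$\gamma=\sqrt{q/p},\qquad H(Z)=\frac{Z^{\mathrm T}Z}{\sqrt{pq}},\qquad g_Z(z)=\frac1q\operatorname{tr}\{H(Z)-z\}^{-1},$$

and let $m(Z)$ be the $\lceil q/2\rceil$th largest eigenvalue of $H(Z)$. Thus $p=N-dq\asymp N$ for $Z_1$, while $p=q$ for $Z_0(\theta)$. In both cases $q\asymp T$.

The function $g_Z$ records a family of penalized residual sums of squares. For a bandwidth $\lambda>0$,

$$\min_B\{\|Z-ZB\|_F^2+\lambda\sqrt{pq}\,\|B\|_F^2\}=\lambda q\sqrt{pq}\,\{1-\lambda g_Z(-\lambda)\}.$$

We use its continuation to complex bandwidths. For a candidate mean $M$ and variance $v$, its expectation under normal errors is

$$\bar g_{M,v}(z)=E\,g_{M+\sqrt vF}(z).$$

This depends on $M$ only through its singular values. Given a constant $L_0\ge2$, set

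$$\mathcal D_v=\{z:|\operatorname{Re}z-v/\gamma|\le2L_0+64,\ 1\le\operatorname{Im}z\le128\},$$

$$D(Z;M,v)=q\sup_{z\in\mathcal D_v}|g_Z(z)-\bar g_{M,v}(z)|. \tag{2.2}$$

Holding $v$ and $\theta$ fixed, we profile out the singular values:

$$Q_1(v)=\inf\{D(Z_1;M,v):\operatorname{rank}M\le r\},$$

$$Q_0(\theta,v)=\max_j\,\inf\big\{D(Z_0(j);M,v):\operatorname{rank}\{H(M)-(\theta-j)^2I_q\}\le2r\big\}.$$

The maximum is over the integers $j$ with $1\le\theta-j\le2L_0+2$. For a second constant $L$, the confidence sets for $\sigma^2$ and $\beta$ are

$$
\begin{aligned}
\mathcal V_r&=\{v\in[1,2]:|m(Z_1)-v/\gamma|<L_0,\ Q_1(v)<L\},\\
\mathcal B_r&=\{b:m(Z_0(\theta(b)))<L_0^2,\ Q_0(\theta(b),v)<L\text{ for some }v\in\mathcal V_r\}.
\end{aligned}\tag{2.3}
$$

When $\sigma^2$ is known, we replace $\mathcal V_r$ by $\{\sigma^2\}$ in the second line and call the result $\mathcal B_r^0$. The convex hulls of these sets are confidence intervals with the same diameters.

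## 3. Choice of the number of factors

The following count is only motivation. A strong factor lowers the residual sum of squares by about $\sigma^2(N+T)$, and a factor fitted to pure noise lowers it by about $\sigma^2(\sqrt N+\sqrt T)^2$. The number of parameters that one fitted factor amounts to is therefore uncertain by about $2\sqrt{NT}$. A correction based on a single count leaves an error of order $r/\sqrt{NT}$ in $\sigma^2$.

Criterion (2.2) already accounts for what each candidate fit absorbs, so we add no penalty. The sets in (2.3) increase with $r$. We take the smallest $r\in[1,c_0T]$ for which $\mathcal V_r$ is nonempty, and let $\hat\sigma^2$ be the midpoint of its convex hull. We define $\hat\beta$ from the sets $\mathcal B_r$ in the same way. If all the sets are empty, the estimate is arbitrary.

## 4. Asymptotic properties

The results hold for finite $N$ and $T$, with no restriction on the size of $\Gamma$. For integers $1\le r_0\le r$, let

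$$\rho_\sigma(r,r_0)=\frac{\sqrt{rr_0}}{\sqrt{NT}\log^2(1+r_0)},\qquad \rho^0_\beta(r,r_0)=\frac{\sqrt{rr_0}}{\sqrt{NT}\log(1+r_0)},$$

$$\rho_\beta(r,r_0)=\rho_\beta^0(r,r_0)\Big\{1+\Big(\frac{rT}{r_0N}\Big)^{1/4}\Big\}.$$

Fix $\alpha\in(0,1)$. The constants $L_0,L,c_0,c,C$ below depend only on $\alpha$, $d$ and the constants in the conditions.

**Theorem 1.** *Suppose condition (1) holds, $1\le r_0\le r\le c_0T$ and $\operatorname{rank}\Gamma\le r_0$. With probability at least $1-\alpha$,*

$$\sigma^2\in\mathcal V_r\quad\text{and}\quad\operatorname{diam}\mathcal V_r\le C\rho_\sigma(r,r_0).$$

**Theorem 2.** *Suppose condition (2) holds as well. With probability at least $1-\alpha$, both $\mathcal B_r$ and $\mathcal B_r^0$ contain $\beta$, and*

$$\operatorname{diam}\mathcal B_r\le C\rho_\beta(r,r_0),\qquad\operatorname{diam}\mathcal B^0_r\le C\rho^0_\beta(r,r_0).$$

The sets do not use $r_0$. Taking $r_0=r$ shows that they are valid over the whole of model (1.2), and they shrink automatically when there are fewer factors. The next theorem shows that they cannot shrink faster.

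**Theorem 3.** *Let $\alpha\le1/10$ and $1\le r_0\le r\le T$, and let the errors be normal. Suppose a confidence interval $I$ has coverage at least $1-\alpha$ for all parameter values with $\operatorname{rank}\Gamma\le r$. Then there is a parameter value with $\operatorname{rank}\Gamma\le r_0$ at which, with probability at least $1/2$, the length of $I$ is at least*

*(a) $c\rho_\sigma(r,r_0)$, if the target is $\sigma^2\in[1,2]$;*

*(b) $c\rho_\beta^0(r,r_0)$, if the target is $\beta$, $\sigma^2\in[1,2]$ is known and condition (3) holds;*

*(c) $c\rho_\beta(r,r_0)$, if the target is $\beta$, $\sigma^2\in[1,2]$ is unknown and condition (3) holds.*

By Theorems 2 and 3, not knowing $\sigma^2$ changes the order of the optimal length exactly when $r/r_0$ is of larger order than $N/T$. Theorem 3 also applies to any class of error distributions that contains the normal ones.

We turn to point estimation.

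**Theorem 4.** *Let $1\le r_0\le c_0T$. Under conditions (1) and (2), whenever $\operatorname{rank}\Gamma\le r_0$, with probability at least $1-\alpha$,*

$$|\hat\beta-\beta|\le\frac{Cr_0}{\sqrt{NT}\log(1+r_0)},\qquad|\hat\sigma^2-\sigma^2|\le\frac{Cr_0}{\sqrt{NT}\log^2(1+r_0)}.$$

*Under condition (3), no estimator satisfies either bound, with $c$ in place of $C$, with probability at least $9/10$ in every normal model with $\operatorname{rank}\Gamma\le r_0$. The statements on $\sigma^2$ need neither (2) nor (3).*

Thus ignorance of the number of factors costs only a constant in estimation, although it has a polynomial cost for confidence intervals.

## Appendix: Conditions and theoretical proofs

### Conditions

1. The $X_k$ and $\Gamma$ are nonrandom. The $\varepsilon_{it}$ are independent, with mean $0$, variance $\sigma^2\in[1,2]$ and $E\varepsilon_{it}^8\le\mu$.

2. For a constant $\kappa>0$, there is a $T\times q$ matrix $V$ with orthonormal columns and $\kappa T\le q\le N/(d+1)$ such that $s_q(PX_1V)\ge\kappa\sqrt N$. Here $P$ projects onto the orthogonal complement of the columns of $X_2V,\dots,X_dV$.

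3. $s_{\lfloor r_0/2\rfloor+1}(X_1)\le\sqrt N/\kappa$.

**Remark 1.** Random regressors and effects that are independent of the errors are covered by conditioning. The matrix $\Gamma$ may depend on the regressors in any way. Lagged responses are not covered.

**Remark 2.** For $d=1$, condition (2) asks that a fixed fraction of the singular values of $X_1$ be at least of order $\sqrt N$. Condition (3) asks that at most $r_0/2$ of them be of larger order. Suppose each $X_k$ is a fixed matrix of rank at most $r_0/2$ plus an independent standard normal matrix, and $r_0\le c_0T$. Then both conditions hold with probability tending to one as $T\to\infty$. To see this, take $q=\lfloor T/(2d+2)\rfloor$, choose $V$ in the common kernel of the low-rank parts, and use (A.1).

We use two standard inequalities. If $F$ is $a\times b$ with $a\ge b$, then [7], for $s>0$,

$$P\{s_1(F)>\sqrt a+\sqrt b+s\}\le e^{-s^2/2},\qquad P\{s_b(F)<\sqrt a-\sqrt b-s\}\le e^{-s^2/2}. \tag{A.1}$$

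If $x$ has independent centered entries bounded by $\sqrt3$, the Hanson–Wright inequality [20] gives

$$E\exp\{c|x^{\mathrm T}Bx-Ex^{\mathrm T}Bx|/\|B\|_F\}\le2. \tag{A.2}$$

Lemmas 1 and 2 serve the upper bounds, and Lemmas 3 and 4 the lower bounds.

**Lemma 1.** *Let $Z=M+U^{\mathrm T}\mathcal EV$ be $p\times q$ with $p\ge q$. Here $M$ is any nonrandom matrix, $U$ and $V$ have orthonormal columns, and $\mathcal E$ satisfies condition (1) with variance $v$.*

*(a) $E\,D(Z;M,v)^2\le C$, where $C$ depends only on $\mu$ and $L_0$.*

*(b) If $\operatorname{rank}M<q/8$, then $P\{|m(Z)-v/\gamma|\ge L_0\}\le C'/L_0^2$, where $C'$ depends only on $\mu$.*

**Proof.** (a) Fix $z$ within distance $1/2$ of $\mathcal D_v$. Write $S=H(Z)$ and $G=(S-z)^{-1}$. Since $|z|\le C/\gamma$, for every value of $\mathcal E$ we have

$$\|G\|\le2,\qquad\|SG\|\le C/\gamma,\qquad\|ZG\|^2=\sqrt{pq}\,\|G^*SG\|\le Cp. \tag{A.3}$$

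Let $\ell=\operatorname{tr}\log(S-z)$, so that $qg_Z=-\partial\ell/\partial z$.

Adding $s$ to $\varepsilon_{it}$ adds $suw^{\mathrm T}$ to $Z$, where $u^{\mathrm T}$ is row $i$ of $U$ and $w^{\mathrm T}$ is row $t$ of $V$. By the determinant formula for a rank-two update, $\det(S-z)$ is then multiplied by $(1+sa_{it})^2-s^2b_{it}$, where

$$a_{it}=\frac{u^{\mathrm T}ZGw}{\sqrt{pq}},\qquad b_{it}=\frac{w^{\mathrm T}Gw}{\sqrt{pq}}\;u^{\mathrm T}\Big(\frac{ZGZ^{\mathrm T}}{\sqrt{pq}}-I_p\Big)u.$$

By (A.3),

$$\sum_{i,t}|a_{it}|^2=\frac{\|ZG\|_F^2}{pq}\le C,\qquad\sum_{i,t}|b_{it}|^2\le\frac{\|G\|_F^2(2\|SG\|_F^2+2p)}{pq}\le C.$$

Factor the multiplier as $(1+s\lambda_+)(1+s\lambda_-)$, with $\lambda_\pm=a_{it}\pm\sqrt{b_{it}}$. Let $\ell_{it}(s)$ and $\Lambda_{it}(s)$ be the values of $\ell$ and $\max|\lambda_\pm|$ when entry $(i,t)$ is set to $s$. The last display gives the deterministic bound

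$$\sum_{i,t}\{|\ell_{it}'(\varepsilon_{it})|^2+\Lambda_{it}(\varepsilon_{it})^4\}\le C. \tag{A.4}$$

In particular, $\Lambda_{it}\le C$ everywhere.

Shifting the entry by $s$ turns $\lambda_\pm$ into $\lambda_\pm/(1+s\lambda_\pm)$. Hence $\Lambda_{it}(s')\le(1+C|s-s'|)\Lambda_{it}(s)$ for all $s,s'$. The $k$th derivative of $\ell_{it}$ is $(-1)^{k-1}(k-1)!(\lambda_+^k+\lambda_-^k)$. Therefore, for $1\le k\le4$,

$$|\ell_{it}^{(k)}(s)|\le C(1+|s|)^k\Lambda_{it}(0)^k,\qquad|\ell_{it}'''(0)|\le6|\ell_{it}'(0)|\Lambda_{it}(0)^2. \tag{A.5}$$

Now $\Lambda_{it}(0)$ is independent of $\varepsilon_{it}$, and $P(|\varepsilon_{it}|\le2)\ge1/2$. So $E\Lambda_{it}(0)^4\le CE\Lambda_{it}(\varepsilon_{it})^4$. Together with (A.4), and (A.5) for $k=2$, this yields

$$\sum_{i,t}E\{|\ell_{it}'(0)|^2+\Lambda_{it}(0)^4\}\le C. \tag{A.6}$$

The Efron–Stein inequality, (A.5), (A.6) and the eighth moment bound give

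$$E|\ell-E\ell|^2\le\sum_{i,t}E|\ell_{it}(\varepsilon_{it})-\ell_{it}(0)|^2\le C.$$

To compare $E\ell$ with its value under normal errors, we use Bernoulli interpolation, as in [14]. Replace each entry, independently with probability $\pi$, by an $N(0,v)$ variable $\varepsilon_{it}^*$. The bounds above hold uniformly in $\pi$, and

$$\frac{d}{d\pi}E\ell=\sum_{i,t}E\{\ell_{it}(\varepsilon_{it}^*)-\ell_{it}(\varepsilon_{it})\}.$$

Expand each term at $0$ to third order. The terms of orders $0$, $1$ and $2$ cancel. By (A.5), the rest is at most $CE\{|\ell_{it}'(0)|^2+\Lambda_{it}(0)^4\}$, so the derivative is bounded by (A.6).

Thus $\ell$ differs from its normal expectation by at most $C$ in $L^2$. Cauchy's formula, on the contour at distance $1/2$ from $\mathcal D_v$, proves (a).

(b) Let $S_0=H(Z-M)$. Each entry of $\sqrt{pq}\,S_0$ is a quadratic form in the errors whose matrix has Frobenius norm $\sqrt p$. Hence $E\|S_0-v\gamma^{-1}I_q\|_F^2\le Cq$. Except with probability $C'/L_0^2$, at most $q/4$ eigenvalues of $S_0$ are at distance $L_0$ or more from $v/\gamma$. Since $\operatorname{rank}(S-S_0)<q/4$, Weyl's inequalities give (b). ∎

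From now on, let $\varphi(t)=2\arctan(t/64)$.

**Lemma 2.** *Let $1\le v\le v'\le2$ and $v'-v\le2L_0\gamma$. Suppose that $D(Z;M,v)\le L$ and $D(Z;M',v')\le L$ for fixed matrices $Z,M,M'$. Put $\tilde M=M'+\sqrt{v'-v}\,F$. Then there is $\xi=\xi(F)\ge0$ with $E\xi\le C$ such that, for all integers $k$,*

$$\big|\operatorname{tr}e^{ik\varphi(H(M))}-\operatorname{tr}e^{ik\varphi(H(\tilde M))}\big|\le9^{|k|}\xi.$$

**Proof.** Let $z_v=v(\gamma^{-1}-\gamma)$, and let $\mathcal O$ be the closed disc with center $z_v+64i$ and radius $32$. It lies in both $\mathcal D_v$ and $\mathcal D_{v'}$. We first derive the equation of Dozier and Silverstein [8], with an error that is uniform in $M$ and $\gamma$.

For $z\in\mathcal O$, put

$$W=M+\sqrt vF,\quad S=H(W),\quad G=(S-z)^{-1},\quad g=g_W(z),\quad B=\frac{M^{\mathrm T}WG}{\sqrt{pq}}.$$

Gaussian integration by parts in $E\{(W-M)G\}$ and in $E\{(W-M)^{\mathrm T}WG\}$ gives

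$$EB=H(M)EG-v\gamma E(gB)-v\gamma q^{-1}E(BG),$$

$$I_q+zEG=EB+vE\{\gamma^{-1}G-\gamma(1+zg)G-\gamma q^{-1}GSG\}.$$

Since $B=SG-\sqrt vF^{\mathrm T}WG/\sqrt{pq}$, (A.1) and (A.3) imply $E\|\gamma B\|^2\le C$. Also $\gamma|z|\le C$. Writing $\bar g=\bar g_{M,v}(z)$, Lemma 1 gives $E|g-\bar g|^2\le Cq^{-2}$. With $b=1+v\gamma\bar g$, the two identities become

$$bEB=H(M)EG+O(q^{-1}),\qquad I_q=EB+(z_v-bz)EG+O(q^{-1})$$

in operator norm. Hence $bI_q=\{H(M)-\omega\}EG+O(q^{-1})$, where

$$\omega=b^2(z-z_v)+v^2(1-\gamma^2)b\bar g.$$

On $\mathcal O$ we have $|\bar g|\le1/32$. It follows that $|b-1|\le1/16$, $|\omega-(z-z_v)|\le13$ and $\operatorname{Im}\omega\ge19$. Inverting $H(M)-\omega$ and taking traces gives

$$g_M(\omega)=\bar g/b+O(q^{-1}). \tag{A.7}$$

By Rouché's theorem, $\omega(\mathcal O)$ contains the disc $|\omega-64i|\le16$.

Now fix the value of $\tilde M$, and let $\xi_0=q\sup_{\mathcal O}|\bar g_{M,v}-\bar g_{\tilde M,v}|$. Apply (A.7) to both $M$ and $\tilde M$. The two values of $\omega$ differ by at most $C\xi_0/q$, and $g_{\tilde M}$ is Lipschitz on $\operatorname{Im}\omega\ge19$. Therefore

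$$q|g_M(\omega)-g_{\tilde M}(\omega)|\le C(1+\xi_0)\qquad\text{for }|\omega-64i|\le16.$$

By Cauchy's estimates, the traces of $\{H(M)-64i\}^{-j}$ and $\{H(\tilde M)-64i\}^{-j}$ differ by at most $C16^{-j}(1+\xi_0)$. Since $e^{-i\varphi(t)}=-\{1+128i/(t-64i)\}$, the binomial theorem and complex conjugation give the claim with $\xi=C(1+\xi_0)$.

Finally, the hypotheses give $q\sup_{\mathcal O}|\bar g_{M,v}-\bar g_{M',v'}|\le2L$. Adding independent $N(0,v)$ noise to $\tilde M$ produces a normal matrix with mean $M'$ and variance $v'$. Jensen's inequality and Lemma 1(a) therefore give $qE\sup_{\mathcal O}|\bar g_{\tilde M,v}-\bar g_{M',v'}|\le C$. So $E\xi_0\le C$. ∎

For probability measures $\pi,\pi'$ on $[-1,1]$, write $\Delta_k=\int a^k\,d(\pi'-\pi)(a)$.

**Lemma 3.** *Let $W$ be a bounded centered $N\times T$ random matrix, let $W'$ be an independent copy, and let $0\le w\le1/8$. Suppose*

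$$NTw^2\le1,\qquad w\|W\|_F^2\le1,\qquad Ee^{6|\langle W,W'\rangle|}\le2.$$

*For $|a|\le1$, let $P_a$ be the law of $aW+\sqrt{1-wa^2}\,F$, with $F$ independent of $W$. Then*

$$\mathrm{TV}^2\Big(\int P_a\,d\pi,\int P_a\,d\pi'\Big)\le C\sum_{k\ge2}4^{-k}\Delta_k^2.$$

*If the covariance operator of $W$ is $w$ times the identity, the term $k=2$ may be omitted.*

**Proof.** Let $L_a=dP_a/dP_0$. A Gaussian integral gives $E_{P_0}L_aL_{a'}=\Psi(aa')$, where

$$\Psi(u)=(1-w^2u^2)^{-NT/2}\,E\exp\Big\{\frac{u\langle W,W'\rangle-wu^2(\|W\|_F^2+\|W'\|_F^2)/2}{1-w^2u^2}\Big\}.$$

By the hypotheses, $\Psi$ is analytic and bounded by an absolute constant on $|u|\le4$. Its Taylor coefficients thus satisfy $|c_k|\le C4^{-k}$. Moreover $c_1=E\langle W,W'\rangle=0$, and

$$c_2=\tfrac12NTw^2+\tfrac12E\langle W,W'\rangle^2-wE\|W\|_F^2.$$

This vanishes when the covariance is $w$ times the identity. The squared total variation distance is at most $E_{P_0}\{\int L_a\,d(\pi'-\pi)\}^2=\sum_kc_k\Delta_k^2$. ∎

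**Lemma 4.** *There is an absolute constant $C_1\ge1$ with the following property. Let $J\in\{2,4\}$, let $K\ge4$ be an integer, let $0<\varrho\le1$, and put $h=(\varrho/C_1)^{1/J}/K$. Then there are probability measures $\pi,\pi'$ on $[-1,1]$ such that:*

*(i) $\pi(a\ne0)\le\varrho$ and $\pi'(|a|>h)\le\varrho$;*

*(ii) $\Delta_1=h/6$, while $\Delta_2=0$ if $J=2$ and $\Delta_2=h^2/6$ if $J=4$;*

*(iii) $\Delta_k=0$ for $3\le k\le K$, and $|\Delta_k|\le\varrho$ for $k>K$.*

**Proof.** Let $\zeta$ equal $1/2$ with probability $8/9$ and $-1$ otherwise. Then $E\zeta=E\zeta^2=1/3$ and $E\zeta^3=0$. On polynomials $f$ of degree at most $K$, consider the functional

$$f\mapsto Ef(h\zeta)-\sum_{j<J}f^{(j)}(0)h^jE\zeta^j/j!.$$

Bernstein's inequality gives $|f^{(J)}|\le CK^J\sup_{[-1,1]}|f|$ on $[-1/2,1/2]$. By Taylor's theorem, the functional has norm at most $C_1(hK)^J=\varrho$ for a suitable $C_1$.

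By the Hahn–Banach and Riesz theorems, it is represented by a signed measure $\nu=\nu_+-\nu_-$ on $[-1,1]$ of total variation at most $\varrho$. Take $\pi=\nu_+/2$ and $\pi'=\{\mathrm{Law}(h\zeta)+\nu_-\}/2$, each completed to a probability measure by an atom at $0$. Then

$$\Delta_k=\frac12\Big(h^kE\zeta^k-\int a^k\,d\nu\Big),\qquad k\ge1,$$

and (i)–(iii) follow. ∎

For the upper bounds, let $\Omega$ be the event on which the true $\sigma^2$ and $\beta$ satisfy the inequalities in (2.3), with each infimum over $M$ replaced by its value at the true mean. By (2.1), these means satisfy the rank constraints with $r_0$ in place of $r$. For statements on $\sigma^2$ alone, only the inequalities involving $Z_1$ are included.

Choose $L_0$ by Lemma 1(b). Then choose $L$ by Lemma 1(a) and a union bound over at most $2L_0+3$ discrepancies. This gives $P(\Omega)\ge1-\alpha$, and all the coverage statements hold on $\Omega$.

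We choose $c_0$ last. Since $1\le r\le c_0T$, we may take $r/q$ as small and $q$ as large as needed. In the next two proofs, $K=\lceil\log(1+r_0)/16\rceil$. Thus $K\asymp\log(1+r_0)$ and $e^{8K}\le C\sqrt{r_0}$.

**Proof of Theorem 1.** Fix an outcome in $\Omega$ and $v\in\mathcal V_r$ with $v\ne\sigma^2$. Put $t=|v-\sigma^2|/\gamma$, so that $t\le2L_0$ by (2.3).

The variance $v$ comes with a mean of rank at most $r$, and $\sigma^2$ with a mean of rank at most $r_0$. Both have discrepancy less than $L$. Let $M$ be the mean attached to the smaller variance and $M'$ the other, and apply Lemma 2.

By Markov's inequality and (A.1), we can fix $F$ with

$$\xi\le C,\qquad\|F\|\le3\sqrt p,\qquad s_{\lfloor q/2\rfloor}(F)\ge\sqrt p/4.$$

For the last bound, apply (A.1) to the first $\lfloor q/2\rfloor$ columns. Write $H=H(M)$ and $\tilde H=H(\tilde M)$. By Weyl's inequalities, at most $\operatorname{rank}M'$ eigenvalues of $\tilde H$ exceed $9t$. Also, at least $\lfloor q/2\rfloor-2r\ge q/4$ of them lie in $[t/16,9t]$.

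The function $1-\cos\varphi$ vanishes at $0$ and increases on $[0,\infty)$. Lemma 2 therefore gives

$$\frac q4\{1-\cos\varphi(t/16)\}\le2r+C.$$

Hence $t\le1$ when $c_0$ is small.

Let $T_k$ be the $k$th Chebyshev polynomial. For $s\ge0$, set

$$f_k(s)=1-T_k\{1-\sin\varphi(s)\}=2\sin^2\Big(k\arcsin\sqrt{\tfrac12\sin\varphi(s)}\Big).$$

Then $f_k(0)=0$ and $0\le f_k\le2$. Moreover $ck^2s\le f_k(s)\le Ck^2s$ when $k^2s\le9$.

By the Chebyshev recursion, $f_k$ is a trigonometric polynomial in $\varphi$ of degree $k$, whose coefficients have absolute sum at most $6^k$. Since $6^29^2<e^8$, Lemma 2 shows that, for $k\le K$,

$$|\operatorname{tr}f_k^j(H)-\operatorname{tr}f_k^j(\tilde H)|\le C\sqrt{r_0},\qquad j=1,2. \tag{A.8}$$

Take $k=\min(K,\lfloor t^{-1/2}\rfloor)$ and $u=k^2t\le1$. Then

$$cqu\le\operatorname{tr}f_k(\tilde H)\le\operatorname{tr}f_k(H)+C\sqrt{r_0}. \tag{A.9}$$

As $\operatorname{tr}f_k(H)\le2r$, we get $u<1/4$, which forces $k=K$.

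If $\operatorname{rank}M\le r_0$, then (A.9) gives $qu\le Cr_0$. Otherwise $\operatorname{rank}M'\le r_0$, so $\operatorname{tr}f_K^2(\tilde H)\le4r_0+Cqu^2$. The Cauchy–Schwarz inequality and (A.8) then give

$$\operatorname{tr}f_K(H)\le\{r\operatorname{tr}f_K^2(H)\}^{1/2}\le C\sqrt{rr_0}+C\sqrt{rq}\,u.$$

For small $c_0$, the last term is absorbed by the left side of (A.9). In both cases $qu\le C\sqrt{rr_0}$. Therefore

$$|v-\sigma^2|=\frac{\gamma u}{K^2}\le\frac{C\sqrt{rr_0}}{K^2\sqrt{pq}}\le C\rho_\sigma(r,r_0).\qquad∎$$

**Proof of Theorem 2.** Fix an outcome in $\Omega$ and $b$ in $\mathcal B_r$ or $\mathcal B_r^0$, with associated variance $v$. Put $\Delta=|v-\sigma^2|$, $\theta_0=\theta(\beta)$ and $\theta_1=\theta(b)$.

For $l=0,1$, (2.3) gives $s_{\lceil q/2\rceil}(Z_0(\theta_l))<L_0\sqrt q$. These two matrices differ by $(\theta_1-\theta_0)\sqrt qI_q$, so Weyl's inequality gives $|\theta_1-\theta_0|<2L_0$. The integer $j=\lfloor\min(\theta_0,\theta_1)\rfloor-1$ therefore satisfies

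$$a_l:=\theta_l-j\in[1,2L_0+2],\qquad l=0,1.$$

There are thus means $M_0$ and $M_1$, attached to $\sigma^2$ and $v$, whose discrepancies from $Z_0(j)$ are less than $L$. All but at most $2r_0$ eigenvalues of $H(M_0)$ equal $a_0^2$. All but at most $2r$ eigenvalues of $H(M_1)$ equal $a_1^2$. Set

$$\chi_k(M)=q^{-1}\operatorname{tr}e^{ik\varphi(H(M))}.$$

We need to bound the effect of the added noise in Lemma 2. The function $\psi(s)=e^{ik\varphi(s^2)}$ satisfies $|\psi''|\le Ck^2$, and

$$\chi_k(M)=\frac1{2q}\operatorname{tr}\psi\left(\frac1{\sqrt q}\begin{pmatrix}0&M\\M^{\mathrm T}&0\end{pmatrix}\right).$$

For symmetric $A$ and $B$, expanding in the eigenbases of $A$ and $A+B$ and using the scalar Taylor bound gives

$$|\operatorname{tr}\{\psi(A+B)-\psi(A)-\psi'(A)B\}|\le\tfrac12\|\psi''\|_\infty\|B\|_F^2.$$

Hence $|E\chi_k(M+\sqrt\Delta F)-\chi_k(M)|\le Ck^2\Delta$. With Lemma 2, this yields

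$$|\chi_k(M_0)-\chi_k(M_1)|\le C(9^k/q+k^2\Delta).$$

Let $\epsilon=2r/q$. The eigenvalue counts imply

$$|\chi_k(M_0)-e^{ik\varphi(a_0^2)}|\le4r_0/q,\qquad|\chi_k(M_1)-(1-\epsilon)e^{ik\varphi(a_1^2)}|\le\epsilon.$$

Put $\delta=|\varphi(a_1^2)-\varphi(a_0^2)|<\pi$ and $\eta=C(r_0/q+K^2\Delta)$. For $1\le k\le K$, we obtain

$$|e^{ik\delta}-(1-\epsilon)|\le\epsilon+\eta.$$

Theorem 1 gives $\eta\le C\epsilon$. Squaring the last display therefore gives

$$4(1-\epsilon)\sin^2(k\delta/2)\le2\epsilon\eta+\eta^2\le C\epsilon\eta\le C\epsilon^2.$$

If $K\delta>\pi$, some $k\le K$ has $k\delta\in[\pi/2,\pi]$, which is impossible for small $c_0$. So $K\delta\le\pi$, and the case $k=K$ gives $\delta\le C\sqrt{\epsilon\eta}/K$.

The derivative of $a\mapsto\varphi(a^2)$ is bounded away from zero on $[1,2L_0+2]$. Consequently,

$$|b-\beta|=\frac{\sqrt q\,|a_1-a_0|}{\kappa\sqrt N}\le\frac{C\{r(r_0+TK^2\Delta)\}^{1/2}}{K\sqrt{NT}}.$$

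For $\mathcal B_r^0$ we have $\Delta=0$. For $\mathcal B_r$, Theorem 1 gives $TK^2\Delta\le C\sqrt{rr_0T/N}$. These give the two stated bounds. ∎

**Proof of Theorem 3.** Set $\beta_k=0$ for $k\ge2$. In (b) and (c), use condition (3) to write

$$X_1=X^L+\kappa^{-1}\sqrt NA,\qquad\operatorname{rank}X^L\le r_0/2,\qquad\|A\|\le1.$$

In (a), take $A=0$ and $\beta=0$ throughout.

Let $\vartheta$ be the target, and suppose we have two priors with the following properties.

- Both are supported on $\operatorname{rank}\Gamma\le r$, and the first gives probability at least $19/20$ to $\operatorname{rank}\Gamma\le r_0$.
- The two prior means of $\vartheta$ differ by $\delta>0$. Under each prior, $\vartheta$ is within $\delta/4$ of its mean with probability at least $19/20$.
- The two marginal laws of $Y$ are within $1/20$ in total variation.

Under the first prior, with probability at least $1-2\alpha-4/20>1/2$, the rank is at most $r_0$ and $I$ meets the $\delta/4$-neighborhoods of both means. On this event the length of $I$ is at least $\delta/2$. It therefore suffices to construct such priors with $\delta$ of the required order.

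If $r$ is at most a constant $r_*$, all three rates are of order $(NT)^{-1/2}$, and point masses suffice. For (b) and (c), take $\beta\in\{0,c/\sqrt{NT}\}$ and $\Gamma=-\beta X^L$. For (a), take $\Gamma=0$ and $\sigma^2\in\{2,2-c/\sqrt{NT}\}$. The Kullback–Leibler divergences are at most $Cc^2$, and Pinsker's inequality applies. We may thus assume that $r>r_*$, with $r_*$ large.

Let $x_0\in\mathbb R^N$ and $x_1,\dots,x_4\in\mathbb R^T$ have independent entries equal to $0,\sqrt3,-\sqrt3$ with probabilities $2/3,1/6,1/6$. These entries have the first four moments of a standard normal variable. For a small constant $c_1$, we use two constructions.

For $J=2$, take

$$\tau=c_1T^{-1/2},\qquad w=0,\qquad W=\tau A(x_1x_1^{\mathrm T}-I_T).$$

For $J=4$, take $\tau=c_1(NT)^{-1/4}$, $w=2\tau^2$ and

$$W=\tau\Big\{A(x_1x_1^{\mathrm T}-I_T)+\frac{A(x_2x_3^{\mathrm T}-x_3x_2^{\mathrm T})}{\sqrt2}+\sqrt2(I_N-AA^{\mathrm T})^{1/2}x_0x_4^{\mathrm T}\Big\}.$$

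In both cases $EW=0$ and $\operatorname{rank}(W+\tau A)\le4$.

For $J=4$, the covariance of $W$ is $w$ times the identity. Indeed, for a fixed matrix $B$, put $\tilde B=A^{\mathrm T}B$. The three independent terms of $\langle W,B\rangle/\tau$ have variances

$$\|\tilde B\|_F^2+\operatorname{tr}\tilde B^2,\qquad\|\tilde B\|_F^2-\operatorname{tr}\tilde B^2,\qquad2\|B\|_F^2-2\|\tilde B\|_F^2,$$

which sum to $2\|B\|_F^2$.

In both constructions $\tau\|W\|_F\le Cc_1^2$. Given $W'$, the variable $\langle W,W'\rangle$ is a centered quadratic form in $(x_0,\dots,x_4)$. Its matrix has Frobenius norm at most $C\tau\|W'\|_F\le Cc_1^2$. By (A.2), the hypotheses of Lemma 3 hold for small $c_1$. They then also hold for $(W/\sqrt v,w/v)$ with any $v\in[1,2]$.

For another small constant $c_2$, put

$$n=\lfloor r/8\rfloor,\qquad K=4+\lceil\log_2r_0\rceil,\qquad\varrho=c_2r_0/r.$$

Take $h,\pi,\pi'$ from Lemma 4. Draw $a_1,\dots,a_n$ independently, from $\pi$ for the first prior and from $\pi'$ for the second. Draw independent copies $W_1,\dots,W_n$ of $W$, and set

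$$\beta=-\frac{\kappa\tau}{\sqrt N}\sum_ja_j,\qquad\Gamma=\sum_ja_j(W_j+\tau A)-\beta X^L,\qquad\sigma^2=v_0-w\sum_ja_j^2,$$

except that $\beta=0$ in (a). Here $v_0$ is the known variance when $J=2$, and $v_0=2$ when $J=4$. Since $nw\le1$, the variance lies in $[1,2]$. Under either prior,

$$Y=\sum_ja_jW_j+\Big(v_0-w\sum_ja_j^2\Big)^{1/2}F. \tag{A.10}$$

The rank of $\Gamma$ is at most $4\#\{j:a_j\ne0\}+r_0/2\le r$. Under the first prior, Markov's inequality shows that it exceeds $r_0$ with probability at most $8n\varrho/r_0\le c_2$.

To compare the marginal laws, change the law of one $a_j$ at a time. Condition on the other pairs $(a_l,W_l)$ and subtract their contributions from (A.10). What remains is $a_jW_j+(v-wa_j^2)^{1/2}F$ for some $v\in[1,2]$. After rescaling, Lemmas 3 and 4 bound the total variation cost of this change by $C\varrho2^{-K}$. The term $k=2$ in Lemma 3 is absent, because $\Delta_2=0$ when $J=2$ and because of the covariance identity when $J=4$. The total cost is at most

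$$Cn\varrho2^{-K}\le Cc_2\le1/20$$

for small $c_2$.

Finally, the two prior means of $\sum_ja_j$ differ by $nh/6$. Its variance under either prior is at most $n(\varrho+h^2)\le Cnh^2K^2$. When $J=4$, the prior means of $\sum_ja_j^2$ differ by $nh^2/6$, and its variance is at most $n(\varrho+h^4)\le Cnh^4K^4$. Since $K^4/n\le C\log^4(r)/r$, Chebyshev's inequality gives the required concentration once $r_*$ is large.

Using $n\asymp r$ and $h\asymp(r_0/r)^{1/J}/K$, the separations are

$$
\begin{aligned}
\sigma^2,\ J=4:&\qquad\delta=wnh^2/6\asymp\rho_\sigma(r,r_0),\\
\beta,\ J=2:&\qquad\delta=\kappa\tau nh/(6\sqrt N)\asymp\rho_\beta^0(r,r_0),\\
\beta,\ J=4:&\qquad\delta=\kappa\tau nh/(6\sqrt N)\asymp\rho_\beta^0(r,r_0)\{rT/(r_0N)\}^{1/4}.
\end{aligned}
$$

The first two lines prove (a) and (b). An interval that is valid for unknown variance is valid at each fixed variance, so the last two lines together prove (c). ∎

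**Proof of Theorem 4.** On $\Omega$, the sets $\mathcal V_{r_0}$ and $\mathcal B_{r_0}$ contain the true values. The first nonempty sets are therefore contained in them. Theorems 1 and 2 with $r=r_0$ give the upper bounds, since $\rho_\beta(r_0,r_0)\le2\rho_\beta^0(r_0,r_0)$.

Conversely, suppose an estimator is within $\delta$ of its target with probability at least $9/10$ throughout the model. It then yields a valid interval of length $2\delta$. Theorem 3 with $r=r_0$ and $\alpha=1/10$ bounds $\delta$ from below. ∎

## References

[1] Arizmendi, O., Tarrago, P. and Vargas, C. (2020). Subordination methods for free deconvolution. *Ann. Inst. Henri Poincaré Probab. Stat.* **56**.

[2] Armstrong, T. B., Weidner, M. and Zeleneev, A. (2022). Robust estimation and inference in panels with interactive fixed effects. arXiv:2210.06639.

[3] Bai, J. (2009). Panel data models with interactive fixed effects. *Econometrica* **77** 1229–1279.

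[4] Cai, T. T. and Low, M. G. (2011). Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. *Ann. Statist.* **39** 1012–1041.

[5] Carpentier, A., Delattre, S., Roquain, E. and Verzelen, N. (2021). Estimating minimum effect with outlier selection. *Ann. Statist.* **49** 272–294.

[6] Comminges, L., Collier, O., Ndaoud, M. and Tsybakov, A. B. (2021). Adaptive robust estimation in sparse vector model. *Ann. Statist.* **49** 1347–1377.

[7] Davidson, K. R. and Szarek, S. J. (2001). Local operator theory, random matrices and Banach spaces. In *Handbook of the Geometry of Banach Spaces* **1** 317–366.

[8] Dozier, R. B. and Silverstein, J. W. (2007). On the empirical distribution of eigenvalues of large dimensional information-plus-noise-type matrices. *J. Multivariate Anal.* **98** 678–694.

[9] El Karoui, N. (2008). Spectrum estimation for large dimensional covariance matrices using random matrix theory. *Ann. Statist.* **36** 2757–2790.

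[10] Freeman, H. and Weidner, M. (2023). Linear panel regressions with two-way unobserved heterogeneity. *J. Econometrics* **237**.

[11] Gavish, M. and Donoho, D. L. (2014). The optimal hard threshold for singular values is $4/\sqrt3$. *IEEE Trans. Inform. Theory* **60** 5040–5053.

[12] Jin, J. and Cai, T. T. (2007). Estimating the null and the proportion of nonnull effects in large-scale multiple comparisons. *J. Amer. Statist. Assoc.* **102** 495–506.

[13] Kim, D. and Oka, T. (2014). Divorce law reforms and divorce rates in the USA: An interactive fixed-effects approach. *J. Appl. Econometrics* **29** 231–245.

[14] Knowles, A. and Yin, J. (2017). Anisotropic local laws for random matrices. *Probab. Theory Related Fields* **169** 257–352.

[15] Kotekal, S. and Gao, C. (2024). Optimal estimation of the null distribution in large-scale inference. Preprint.

[16] Kritchman, S. and Nadler, B. (2008). Determining the number of components in a factor model from limited noisy data. *Chemometr. Intell. Lab. Syst.* **94** 19–32.

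[17] Lepski, O., Nemirovski, A. and Spokoiny, V. (1999). On estimation of the $L_r$ norm of a regression function. *Probab. Theory Related Fields* **113** 221–253.

[18] Moon, H. R. and Weidner, M. (2015). Linear regression for panel with unknown number of factors as interactive fixed effects. *Econometrica* **83** 1543–1579.

[19] Passemier, D., Li, Z. and Yao, J. (2017). On estimation of the noise variance in high dimensional probabilistic principal component analysis. *J. R. Stat. Soc. Ser. B* **79** 51–67.

[20] Rudelson, M. and Vershynin, R. (2013). Hanson–Wright inequality and sub-Gaussian concentration. *Electron. Commun. Probab.* **18**.

[21] Sun, Y., Yan, H., Zhang, W. and Lu, Z. (2014). A semiparametric spatial dynamic model. *Ann. Statist.* **42** 700–727.

[22] Thépaut, S. and Verzelen, N. (2024). Optimal estimation of Schatten norms of a rectangular matrix. *Ann. Statist.* **52**.

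[23] Wang, Q., Chai, S. and Gao, C. (2026). Adaptive confidence intervals in Efron's Gaussian two-groups model. Preprint.

[24] Zhu, Y. (2019). How well can we learn large factor models without assuming strong factors? arXiv:1910.10382.
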